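# A Riemann singularity theorem for stable curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the multiplicity of the theta divisor at every point of the canonical compactified Jacobian of every nodal curve, in any characteristic. This answers a question of Caporaso. At line bundles the formula holds for all reduced curves. The proof adapts Nakayashiki's derivation of Riemann's theorem from the Schur expansion of a tau function.

## 1. Introduction

### 1.1. The problem and previous results

Riemann's singularity theorem says that $\operatorname{mult}_L\Theta=h^0(L)$ for a line bundle $L$ of degree $g-1$ on a smooth curve of genus $g$. A connected nodal curve has a canonical compactified Jacobian $\bar J$ in degree $g-1$, with a Cartier theta divisor $\Theta$ [A]. Caporaso [C, Introduction] asked for a Riemann singularity theorem in this setting. The following was known.

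* Kempf [K] proved $\operatorname{mult}_L\Theta=h^0(L)$ for line bundles on integral curves.
* For line bundles on reducible curves, the determinantal method of Kempf and Beauville [B] gives $\operatorname{mult}_L\Theta\ge h^0(L)$, with equality exactly when the determinant of the Petri matrix is nonzero. It gives no value otherwise.
* Casalaina-Martin and Kass [CK] proved that on integral nodal curves
$$\operatorname{mult}_I\Theta=h^0(I)\cdot\operatorname{mult}_I\bar J.\tag{1}$$
Lowengrub [L] extended (1) to integral curves with planar singularities, and proved a Riemann–Kempf formula for integral curves.
* Casalaina-Martin, Kass and Viviani [CKV] determined the local rings of $\bar J$ for all nodal curves.

Both [CK] and [CKV] leave the reducible case open, and to my knowledge it has remained so. We settle it here.

### 1.2. New results

We work over an algebraically closed field $k$. A *curve* $X$ is a reduced projective scheme of pure dimension one, possibly disconnected, with irreducible components $X_v$, $v\in V$. A *subcurve* is a union of components.

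Throughout, $F$ is a torsion-free sheaf of rank one on every component, with $\chi(F)=0$. For a subcurve $Y$, let $F_Y\subset F$ be the **subsheaf** of sections supported on $Y$. The sheaf $F$ is *semistable* if $\chi(F_Y)\le0$ for all $Y$. In that case put
$$\mu(F)=\max_{\emptyset=Y_0\subsetneq Y_1\subsetneq\dots\subsetneq Y_m=X}\ \sum_{j=1}^m\Big(h^0(F_{Y_j}/F_{Y_{j-1}})+\chi(F_{Y_j})\Big).\tag{2}$$
Otherwise put $\mu(F)=\infty$. The chain with $m=1$ shows $\mu(F)\ge h^0(F)$, with equality if $X$ is irreducible.

**Theorem A.** *Let $X$ be any curve. Let $\theta_F$ be the determinantal equation, at the origin of $\operatorname{Pic}^0X$, of the locus $\{M:h^0(F\otimes M)>0\}$. Then*
$$\operatorname{ord}\theta_F=\mu(F)=\min\{\deg D:\ H^0(F(D-E))=0\},$$
*where $D,E$ range over effective divisors in the smooth locus having the same degree on each component. In particular, the theta divisor of $\operatorname{Pic}X$ has multiplicity $\mu(L)$ at every semistable line bundle $L$.*

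Now let $X$ be connected and nodal, of genus $g$. A point of $\bar J$ is represented by a unique polystable sheaf $I=\nu_*L$. Here $\nu:X'\to X$ normalizes the nodes at which $I$ is not invertible, and $L$ is a semistable line bundle on $X'$. Let $Q\subset X'$ be the preimage of these nodes, and let $q\mapsto\bar q$ exchange the two points over each node. Put
$$H=\Big\{c=\sum_{q\in Q}c_q\,q:\ c_q\in\mathbb Z,\ c_{\bar q}=-c_q,\ \deg c=0\text{ on each connected component of }X'\Big\}.$$
This is the cycle lattice of the graph whose vertices are the connected components of $X'$ and whose edges are the normalized nodes.

The forms $c_q$ that are not identically zero cut $H_{\mathbb R}$ into closed, strictly convex *chambers* $\sigma$. For a compact facet $\varphi$ of $\operatorname{conv}((\sigma\cap H)\setminus0)$, let $\ell_\varphi$ be the linear form equal to $1$ on $\varphi$. Let $\operatorname{vol}(\varphi)$ be the volume of $\operatorname{conv}(0,\varphi)$, normalized so that a unimodular simplex has volume $1$. If $H=0$, we count one pair $(\sigma,\varphi)$, with $\ell_\varphi=0$ and $\operatorname{vol}(\varphi)=1$.

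**Theorem B.** *At every point $[I]\in\Theta\subset\bar J$,*
$$\operatorname{mult}_{[I]}\Theta=\sum_{(\sigma,\varphi)}\operatorname{vol}(\varphi)\,\min\big\{\ell_\varphi(c)+\mu(L(c)):\ c\in\sigma\cap H,\ |c_q|\le1\text{ for all }q\big\},$$
*where $\mu$ is computed on $X'$.*

Section 7 shows that (1) fails on stable curves by unbounded factors in both directions. For non-invertible sheaves on reducible curves with worse singularities than nodes, we obtain only two-sided bounds on the multiplicity (Section 6).

### 1.3. Method

Nakayashiki [N] writes the theta function of a smooth curve as a tau function $s_\lambda+\sum_{\kappa>\lambda}\xi_\kappa s_\kappa$. He deduces Riemann's theorem from the fact that the lowest-degree part of a Schur function is a determinant of known size.

On a reducible curve the expansion is indexed by tuples of partitions. There need not be a smallest tuple, and the lowest terms might cancel. We use matroid duality both to compute the lowest degree and to exclude cancellation. The use of weighted matroid intersection to compute orders of determinants is familiar in combinatorial matrix theory [Mu].

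## 2. The Schur expansion

Let $\mathcal F$ be a flat deformation of $F$ over a Noetherian local ring $(A,\mathfrak m)$. Its cohomology is computed by a square matrix of size $h^0(F)$ with entries in $\mathfrak m$. The determinant $\theta(\mathcal F)$ generates the zeroth Fitting ideal of $H^1(\mathcal F)$. It is therefore defined up to a unit, commutes with base change, and can be computed from any square presentation of $H^1(\mathcal F)$. All theta divisors carry the usual scheme structure, whose pullback to the base of a family is given by this equation.

For each $v$, choose a smooth point $p_v$ of $X$ on $X_v$, a local parameter $z_v$, and a trivialization of $F$ near $p_v$. The divisor $P=\sum p_v$ is ample. Put
$$W_N=H^0(F(NP)),\qquad W=\bigcup_NW_N.$$
Let $\varepsilon_{v,n}:W\to k$ take the coefficient of $z_v^n$ in the expansion at $p_v$.

Call a tuple of partitions $\lambda=(\lambda^v)_{v\in V}$ *admissible* if the functionals $\varepsilon_{v,\lambda^v_i-i}$, for $v\in V$ and $i\ge1$, have zero common kernel on $W$.

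Take $N\ge1$ so large that
$$H^1(\mathcal O_X(NP))=0,\qquad H^1(F_Y(NP))=0\quad\text{for all }Y.\tag{3}$$
Then $\dim W_N=N|V|$. Put $\Omega=V\times\{-N,-N+1,\dots\}$. The functionals indexed by $\Omega$ span $W_N^*$, since $F$ is torsion-free. Call $S\subset\Omega$ a *basis* if its functionals form a basis of $W_N^*$, and *balanced* if it has exactly $N$ elements over each $v$.

The balanced sets are the sets
$$S(\lambda)=\{(v,\lambda^v_i-i):v\in V,\ 1\le i\le N\},$$
where each $\lambda^v$ has at most $N$ parts. Let $\xi_\lambda$ be the determinant of the corresponding functionals in a fixed basis of $W_N$. Then $\xi_\lambda\ne0$ if and only if $\lambda$ is admissible, because the conditions with $i>N$ cut out $W_N$ in $W$.

Let $A=k[[e_{v,i}:v\in V,\ 1\le i\le N]]$. The universal deformation $\mathcal D$ of the divisor $NP$ is defined over $A$ by the polynomials
$$g_v=z_v^N-e_{v,1}z_v^{N-1}+\dots+(-1)^Ne_{v,N}.$$
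Put $\tau=\theta(F(NP-\mathcal D))\in A$. We regard Schur functions as integer polynomials in the elementary symmetric functions $e_i$, with $e_i=0$ for $i>N$.

**Lemma 1.** *We have $\operatorname{ord}\theta_F=\operatorname{ord}\tau$, and, up to a unit,*
$$\tau=\sum_\lambda\xi_\lambda\prod_v s_{\lambda^v}(e_{v,1},\dots,e_{v,N}).\tag{4}$$

*Proof.* By (3), the map $D\mapsto\mathcal O(NP-D)$ to the smooth scheme $\operatorname{Pic}^0X$ has surjective differential at $NP$. It is thus smooth there and preserves orders of vanishing.

The module $H^1(F(NP-\mathcal D))$ has the square presentation
$$W_N\otimes A\longrightarrow\bigoplus_vA[[z_v]]/(g_v),\qquad f\longmapsto(z_v^Nf)_v.$$
Its matrix is the product of the matrix of Laurent coefficients and the block diagonal matrix of remainders of $z_v^{n+N}$ modulo $g_v$. These remainders tend to zero adically, so the Cauchy–Binet formula applies. Only balanced sets contribute.

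Evaluate at formal roots $\zeta_1,\dots,\zeta_N$ of $g_v$. The minor of the $v$-th block indexed by $S(\lambda)$ becomes
$$\det\big(\zeta_j^{\lambda^v_i+N-i}\big)\big/\det\big(\zeta_j^{N-i}\big)=s_{\lambda^v}.\qquad\square$$

Write a partition in Frobenius notation as $\kappa=(a_1,\dots,a_r\mid b_1,\dots,b_r)$. Its *rank* $r$ is the side of its Durfee square. Both sequences are strictly decreasing, and
$$\{\kappa_i-i:i\ge1\}=\big(\mathbb Z_{<0}\setminus\{-b_i-1\}\big)\cup\{a_i\},\qquad|\kappa|=\sum_i(a_i+b_i+1).$$

Give $e_i$ degree $1$ and weight $i$. Then $s_\kappa$ is homogeneous of weight $|\kappa|$, and
$$s_\kappa=\pm\det(e_{a_i+b_j+1})_{1\le i,j\le r}+(\text{terms of degree}>r).\tag{5}$$
Indeed, Giambelli's formula gives $s_\kappa=\det(s_{(a_i\mid b_j)})$, and the dual Jacobi–Trudi formula shows that $s_{(a\mid b)}$ has linear term $(-1)^ae_{a+b+1}$ [Mac, I.3]. Formula (5) is a characteristic-free form of the calculation in [N, §3.4].

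Put $\operatorname{rk}\lambda=\sum_v\operatorname{rk}\lambda^v$, and let
$$d=\min\{\operatorname{rk}\lambda:\lambda\text{ admissible}\},$$
with $d=\infty$ if no tuple is admissible. By (4) and (5), $\operatorname{ord}\tau\ge d$.

If $d<\infty$, fix an admissible $\lambda_0$ of rank $d$. From now on we take $N\ge|\lambda_0|$ as well as (3). This is possible because admissibility does not depend on $N$.

## 3. Computing the least rank

We use two standard theorems.

**Rado's theorem [Ra].** Subsets $B_1,\dots,B_n$ of a finite-dimensional vector space have linearly independent representatives if and only if, for each $j$, any $j$ of them together span a space of dimension at least $j$.

**Frank's weight-splitting theorem [Fr].** Let $M_1,M_2$ be matroids on a finite set with an integer weight function $\gamma$. If $S$ is a common basis of minimum weight, then $\gamma=\gamma_1+\gamma_2$ with integer functions $\gamma_i$ such that $S$ is a basis of minimum $\gamma_i$-weight in $M_i$.

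**Lemma 2.** *The number $d$ is finite if and only if $F$ is semistable.*

*Proof.* Let $U\subset V$ and $Y=\bigcup_{v\notin U}X_v$. The functionals over $U$ have common kernel $H^0(F_Y(NP))$ in $W_N$. By (3), they span a space of dimension $N|U|-\chi(F_Y)$. Apply Rado's theorem, listing the set of functionals over each $v$ exactly $N$ times. For every $N$ satisfying (3), a balanced basis exists if and only if all $\chi(F_Y)\le0$. $\square$

Assume for the rest of this section that $F$ is semistable. For $w:V\to\mathbb Z_{\ge0}$, let $F^j\subset F$ be the subsheaf supported on $\bigcup_{w_v\ge j}X_v$. Put
$$\Phi(w)=\sum_{j\ge0}\big(h^0(F^j/F^{j+1})+\chi(F^{j+1})\big).$$
Every chain of subcurves arises from some $w$. Repetitions in a chain only add nonpositive Euler characteristics, and $\chi(F)=0$. Hence
$$\max_w\Phi(w)=\mu(F).\tag{6}$$

Set $\gamma(v,n)=1$ for $n\ge0$ and $\gamma(v,n)=0$ for $n<0$. Define the *level* of $(v,n)\in\Omega$ to be $w_v+\gamma(v,n)$. Let $U_j\subset W_N^*$ be the span of the functionals of level at most $j$, with $U_{-1}=0$.

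Call $S\subset\Omega$ *adapted to $w$* if, for every $j$, its elements of level $j$ give a basis of $U_j/U_{j-1}$. Adapted sets exist and are bases. Their elements of different levels can be chosen independently of one another.

**Lemma 3.** *The sum of the levels in a basis $S$ is at least $N\sum_vw_v+\Phi(w)$. Equality holds exactly when $S$ is adapted to $w$.*

*Proof.* The annihilator $U_j^\perp$ consists of the sections that vanish on $X_v$ when $w_v<j$ and are regular at $p_v$ when $w_v=j$. Thus
$$U_j^\perp=H^0(F^j(NP_j)),\qquad P_j=\sum_{w_v>j}p_v.$$
The exact sequence
$$0\to F^{j+1}(NP)\to F^j(NP_j)\to F^j/F^{j+1}\to0$$
and (3) give
$$\dim U_j^\perp=N\deg P_j+\chi(F^{j+1})+h^0(F^j/F^{j+1}).$$
A basis has at least $\dim U_j^\perp$ elements of level greater than $j$. Equality holds exactly when its other elements span $U_j$. Sum over $j\ge0$. $\square$

The sum of the levels in $S(\lambda)$ is $N\sum w_v+\operatorname{rk}\lambda$. So whenever $\xi_\lambda\neq0$,
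$$\operatorname{rk}\lambda\ge\Phi(w),\quad\text{with equality if and only if }S(\lambda)\text{ is adapted to }w.\tag{7}$$

**Lemma 4.** *There is a $w$ with $\Phi(w)=d$. Consequently $d=\mu(F)$.*

*Proof.* Put $S=S(\lambda_0)$. Choose a finite set $\Omega'\subset\Omega$ that contains $S$ and all elements with $n<0$. For each $v$, include enough elements $(v,n)$ with $n\ge0$ to span the same space as all such elements. Then $\Omega'$ contains an adapted basis for every $w$.

On $\Omega'$, let $M_1$ be the linear matroid of the functionals, and let $M_2$ be the matroid whose bases are the balanced sets. The common basis $S$ has minimum $\gamma$-weight, namely $d$. Split $\gamma=\gamma_1+\gamma_2$ by Frank's theorem.

Minimality in $M_2$ gives integers $\rho_v$ such that, over $v$, we have $\gamma_2\le\rho_v$ on $S$ and $\gamma_2\ge\rho_v$ off $S$. Hence $S$ minimizes the weight $\gamma_2-\rho$ among all subsets of $\Omega'$. It therefore minimizes
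$$\gamma-\rho=\gamma_1+(\gamma_2-\rho)$$
among all bases of $M_1$.

Take $w_v=C-\rho_v$ with $C$ a large integer. All bases have the same cardinality, so $S$ minimizes the sum of the levels among bases in $\Omega'$. By Lemma 3, $S$ is adapted to $w$. Now apply (7) and (6). $\square$

## 4. Proof of Theorem A

### 4.1. The lowest terms do not cancel

If $F$ is not semistable, then $\tau=0$ by Lemma 2 and (4). Suppose $F$ is semistable. It remains to find a monomial of degree $d$ in $\tau$.

Fix $w$ as in Lemma 4 and put $r_v=\operatorname{rk}\lambda_0^v$. Let
$$\Lambda=\{\lambda:\ \xi_\lambda\ne0,\ \operatorname{rk}\lambda^v=r_v\text{ for all }v\}.$$
By (7), $S(\lambda)$ is adapted to $w$ for every $\lambda\in\Lambda$.

Order $V$, and index the coordinates of $\mathbb Z^d$ by the pairs $(v,i)$ with $1\le i\le r_v$, in lexicographic order. Write $\lambda^v=(a^v\mid b^v)$, and define $x(\lambda),y(\lambda)\in\mathbb Z_{\ge0}^d$ by
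$$(x_{v,i},y_{v,i})=\begin{cases}(a_i^v,b_i^v)&\text{if }w_v\text{ is odd},\\(b_i^v,a_i^v)&\text{if }w_v\text{ is even}.\end{cases}$$
Then $x(\lambda)$ encodes the elements of $S(\lambda)$ of even level, and $y(\lambda)$ encodes those of odd level.

For $\lambda,\lambda'\in\Lambda$, combine the even-level part of $S(\lambda)$ with the odd-level part of $S(\lambda')$. The result is adapted to $w$, hence is a basis. Over each $v$ it has $r_v$ nonnegative elements and $N-r_v$ negative ones. It therefore comes from a member of $\Lambda$. Thus
$$\lambda\mapsto(x(\lambda),y(\lambda))\quad\text{identifies }\Lambda\text{ with a product }\Lambda_1\times\Lambda_2.$$

Order $\mathbb Z^d$ as follows: $x\prec x'$ if $x$ has smaller coordinate sum, or has the same sum and is lexicographically larger. This total order is translation invariant and well-orders $\mathbb Z^d_{\ge0}$. Let $\kappa\in\Lambda$ correspond to the pair of least elements of $\Lambda_1$ and $\Lambda_2$. The vector of diagonal hook lengths
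$$\eta(\lambda)=x(\lambda)+y(\lambda)+(1,\dots,1)$$
then satisfies
$$\eta(\kappa)\prec\eta(\lambda)\quad\text{for all }\lambda\in\Lambda\setminus\{\kappa\}.\tag{8}$$
In particular $|\kappa|\le|\lambda_0|\le N$. So
$$e^\kappa:=\prod_{v,i}e_{v,\eta_{v,i}(\kappa)}$$
is a nonzero monomial of degree $d$ in $A$.

Suppose $e^\kappa$ occurs in the term of (4) indexed by $\lambda$. By (5), $\operatorname{rk}\lambda^v\le r_v$ for every $v$. Minimality of $d$ forces $\lambda\in\Lambda$, and weight homogeneity gives $|\lambda|=|\kappa|$. Moreover, $e^\kappa$ must occur in
$$\prod_v\det\big(e_{v,a_i^v+b_j^v+1}\big).$$

In one of these determinants, list the subscripts of each term in decreasing order. The diagonal term is then strictly largest lexicographically. Indeed, if $i$ is the first index moved by a permutation, then the subscripts from rows $i,i+1,\dots$ are all smaller than $a_i+b_i+1$.

It follows that $\eta(\lambda)\preceq\eta(\kappa)$. By (8), $\lambda=\kappa$. The coefficient of $e^\kappa$ in (4) is therefore $\pm\xi_\kappa\ne0$, and
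$$\operatorname{ord}\theta_F=d=\mu(F).$$

### 4.2. The formula with divisors

Suppose $F'=F(D-E)$ has no sections, where $D$ and $E$ have the same multidegree. Then $\chi(F_Y)=\chi(F'_Y)=-h^1(F'_Y)$ for every $Y$, so $F$ is semistable.

Given a chain, put $G_j=F_{Y_j}/F_{Y_{j-1}}$, and let $n_j$ be the degree of $E$ on the support of $G_j$. Since $H^0(F'_{Y_j})=0$,
$$h^0(G_j)-n_j\le h^0(G_j(D-E))\le h^1(F'_{Y_{j-1}})=-\chi(F_{Y_{j-1}}).$$
Summing over $j$ gives $\mu(F)\le\deg D$.

Conversely, let $F$ be semistable and start from the basis $S(\lambda_0)$. Each $\varepsilon_{v,n}$ lies in the span of the evaluation functionals at general points of $X_v$, because it vanishes on their common kernel. By basis exchange, we can replace the $r_v$ functionals with $n\ge0$ by evaluations at $r_v$ such points, for every $v$. Let $E$ be the sum of these points.

The remaining functionals are polar coefficients, and they form a basis of $H^0(F(NP-E))^*$. Hence $H^0(F(-E))=0$ and $H^1(F(NP-E))=0$. The omitted principal parts $z_v^{-b_i^v-1}$ thus give a basis of $H^1(F(-E))$.

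The class of a principal part at $p_v$ lies in the span of the classes of simple poles at general points of $X_v$. This follows from Serre duality: a homomorphism $F(-E)\to\omega_X$ orthogonal to those simple poles vanishes generically on $X_v$, hence near $p_v$.

A second basis exchange now gives a divisor $D$ of multidegree $(r_v)$ whose simple poles form a basis of $H^1(F(-E))$. Then $H^0(F(D-E))=0$ and $\deg D=d$. This proves Theorem A. $\square$

## 5. Proof of Theorem B

Keep the notation of Theorem B. Put $s=h^1(\mathcal O_{X'})=g-\operatorname{rank}H$ and
$$R=k[[t_1,\dots,t_s,\ u_q\ (q\in Q)]]/(u_qu_{\bar q}:q\in Q).$$
The group $T=\operatorname{Aut}(I)$ is the torus that scales $L$ on each connected component of $X'$. We use the following result.

**Local structure theorem** ([CKV, Theorem A(i) and its proof]). *The miniversal deformation ring of $I$ is isomorphic to $R$. The classifying map of a $T$-equivariant miniversal deformation identifies $\widehat{\mathcal O}_{\bar J,[I]}$ with the ring of $T$-invariants of its base.*

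This is proved there for a Luna slice. It applies to any equivariant miniversal deformation by Rim's uniqueness theorem [Ri].

### 5.1. An explicit miniversal family

Identify $k[[t]]$ with the completed local ring of $\operatorname{Pic}X'$ at $L$, and let $\mathcal L$ be the universal line bundle. At each $q\in Q$ choose a parameter $z_q$ and a trivialization of $\mathcal L$. Expand a local section of $\mathcal L(Q)_R$ as
$$f=\alpha_q(f)z_q^{-1}+\beta_q(f)+\cdots.$$
Let $\mathcal I\subset\nu_*\mathcal L(Q)_R$ be the common kernel of the functionals
$$\psi_q=\alpha_q-u_q\beta_{\bar q}\qquad(q\in Q).$$

This is a sheaf of $\mathcal O_{X_R}$-modules. To see this, let $h$ be a function with value $h_0$ at the node and linear coefficient $h_{\bar q}$ on the branch $\bar q$. The relation $u_qu_{\bar q}=0$ gives
$$\psi_q(hf)=h_0\psi_q(f)-h_{\bar q}u_q\psi_{\bar q}(f).$$

The $\psi_q$ map jointly onto the free module $R^Q$. So $\mathcal I$ is $R$-flat, with closed fibre $I$. It is $T$-equivariant, where $T$ fixes $t$ and acts on $u_q$ by the ratio of the scalars at $q$ and $\bar q$.

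**Lemma 5.** *The family $\mathcal I$ is miniversal.*

*Proof.* At the node $\nu(q)$, the completed stalk contains
$$f_1=(1,\ u_{\bar q}/z_{\bar q}),\qquad f_2=(u_q/z_q,\ 1),$$
where the two entries refer to the branches $q$ and $\bar q$. These satisfy
$$z_{\bar q}f_1=u_{\bar q}f_2,\qquad z_qf_2=u_qf_1.$$
These elements and relations lift a presentation of the closed fibre, so by flatness they form a presentation. The first Fitting ideal is therefore $(z_q,z_{\bar q},u_q,u_{\bar q})$.

Suppose a tangent vector to $\operatorname{Spec}R$ induces the trivial deformation of $I$. The Fitting ideals show that all its $u$-coordinates vanish. It then gives the pushforward of a first-order deformation of $L$. An $\mathcal O_X$-linear map between two such pushforwards is $\mathcal O_{X'}$-linear, as can be checked at the generic points. So this deformation of $L$ is trivial, and the $t$-coordinates vanish too.

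The map from the miniversal ring to $R$ is thus surjective. The two rings are abstractly isomorphic and Noetherian, so it is an isomorphism. $\square$

### 5.2. The theta function of the family

For $c\in H$ put $u^c=\prod_{c_q>0}u_q^{c_q}$. These are exactly the nonzero $T$-invariant monomials in the $u_q$.

**Lemma 6.** *Up to a unit,*
$$\theta(\mathcal I)=\sum_{c\in H,\ |c_q|\le1}\pm\,u^c\,\theta_c(t),\qquad\operatorname{ord}\theta_c=\mu(L(c)).\tag{9}$$

*Proof.* Choose an effective divisor $B$ in the smooth locus of $X$ with $H^1(X',L(B+Q))=0$. Then $H^1(\mathcal I)$ has the square presentation
$$H^0(\mathcal L(B+Q)_R)\longrightarrow H^0(\mathcal L(B)_R|_B)\oplus R^Q,$$
whose last rows are the $\psi_q$.

Expand the determinant multilinearly in these rows. A term is indexed by the set $C\subset Q$ of rows in which we choose $-u_q\beta_{\bar q}$. It vanishes unless $C\cap\bar C=\emptyset$.

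For such a $C$, and for $q\in C$, the two rows at the node are $\beta_{\bar q}$ and $\alpha_{\bar q}$. They allow a pole at $q$ and impose a zero at $\bar q$. At the other nodes the rows impose regularity on both branches. So the coefficient of $\prod_{q\in C}u_q$ is $\pm\theta(\mathcal L(c))$, where $c=C-\bar C$.

By Theorem A on $X'$, this coefficient has order $\mu(L(c))$. If $c\notin H$, then $L(c)$ has positive Euler characteristic on some connected component of $X'$, and the coefficient is zero. $\square$

Let $\theta\in R^T$ be the series on the right of (9). It equals a local equation of $\Theta$ times a unit of $R$. Taking invariant parts shows that this unit can be chosen in $R^T$. Hence
$$\widehat{\mathcal O}_{\Theta,[I]}=R^T/(\theta).$$

### 5.3. A toric multiplicity formula

Write $e(\cdot)$ for Hilbert–Samuel multiplicity. The next lemma is a toric case of Rees's degree formula [Re]. We include a proof.

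**Lemma 7.** *Let $M$ be a lattice of rank $n\ge1$, and let $\sigma\subset M_{\mathbb R}$ be a strictly convex rational cone of dimension $n$. For $0\neq f\in B=k[[\sigma\cap M]]$,*
$$e(B/f)=\sum_\varphi\operatorname{vol}(\varphi)\min_{m\in\operatorname{supp}f}\ell_\varphi(m),$$
*where $\varphi$ runs over the compact facets of $\operatorname{conv}((\sigma\cap M)\setminus0)$.*

*Proof.* The statement is clear if $n=1$ or $f$ is a unit, so assume neither.

We first reduce to polynomials. Since $B$ is a domain, the Artin–Rees lemma gives an $a$ with $(\mathfrak m^j:f)\subset\mathfrak m^{j-a}$ for all $j\ge a$. If $f'-f\in\mathfrak m^{a+1}$, then $fh$ and $f'h$ have the same initial form for every $h$. So $B/f$ and $B/f'$ have the same Hilbert function. The right side is also unchanged by truncation in high order, since each $\ell_\varphi$ is positive on $\sigma\setminus0$. We may thus assume $f\in k[\sigma\cap M]$.

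The normalized blowup of the origin is the toric variety of the polyhedron in the statement. On it, $\mathfrak m$ generates an invertible ideal $\mathcal O(-G)$. The components $G_\varphi$ of $G$ correspond to the compact facets. If $\delta_\varphi$ is the lattice distance from $0$ to $\varphi$, then
$$\operatorname{ord}_{G_\varphi}f=\delta_\varphi\min_{\operatorname{supp}f}\ell_\varphi,\qquad(-G)^{n-1}\cdot G_\varphi=\operatorname{vol}(\varphi)/\delta_\varphi.$$
The second equality holds because $\mathcal O(-G)|_{G_\varphi}$ is the toric polarization with polytope $\varphi$.

Write $\operatorname{div}f=Z+\sum_\varphi(\operatorname{ord}_{G_\varphi}f)\,G_\varphi$, where $Z$ is the strict transform. By [Fu, §4.3],
$$e(B/f)=(-G)^{n-2}\cdot G\cdot Z.$$
Since $\operatorname{div}f$ is principal and $G$ is proper, $(-G)^{n-2}\cdot G\cdot\operatorname{div}f=0$. Subtracting gives the formula. $\square$

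### 5.4. Conclusion

In $R^T$, the product $u^cu^{c'}$ equals $u^{c+c'}$ if $c_qc'_q\ge0$ for all $q$, and is zero otherwise. So $R^T$ is reduced, and its quotients by minimal primes are the $g$-dimensional rings
$$R_\sigma=k[[\sigma\cap H]][[t]],$$
one for each chamber.

The image of $\theta$ in each $R_\sigma$ is nonzero, because the term $c=0$ of (9) has finite order $\mu(L)$. Additivity over components [Fu, Lemma A.2.7] gives
$$e(R^T/\theta)=\sum_\sigma e(R_\sigma/\theta).$$

Apply Lemma 7 to the cone $\sigma\times\mathbb R^s_{\ge0}$. A linear form that is positive on this cone attains its minimum over nonzero lattice points only at points of $\sigma$ or at the $s$ new basis vectors. Hence the compact facets are the convex hulls of a compact facet $\varphi$ for $\sigma$ with all $s$ basis vectors.

Such a facet has volume $\operatorname{vol}(\varphi)$. Its linear form takes the value $\ell_\varphi(c)+n_1+\dots+n_s$ on $u^ct_1^{n_1}\cdots t_s^{n_s}$. By (9), its minimum on the support of $\theta$ in $R_\sigma$ is
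$$\min\{\ell_\varphi(c)+\mu(L(c)):\ c\in\sigma\cap H,\ |c_q|\le1\}.$$
This proves Theorem B. $\square$

**Corollary 8.** *A point $[I]\in\Theta$ is a smooth point of $\Theta$ if and only if $H=0$, $h^0(L)=1$, and the product map $H^0(L)\otimes H^0(\omega_{X'}\otimes L^{-1})\to H^0(\omega_{X'})$ is nonzero.*

*Proof.* If $H\ne0$, there are at least two chambers, and each contributes at least $1$. If $H=0$, then $\bar J$ is smooth at $[I]$ and the multiplicity is $\mu(L)\ge h^0(L)\ge1$.

By Theorem A, $\mu(L)=1$ exactly when $H^0(L(p-q))=0$ for general points $p,q$ of some component. By Riemann–Roch, this means that $h^0(L)=1$ and that the generators of $H^0(L)$ and $H^0(\omega_{X'}\otimes L^{-1})$ are both nonzero on that component. $\square$

## 6. Arbitrary singularities

Let $X$ be any connected curve. Let $J$ be the moduli space of simple torsion-free rank-one sheaves with $\chi=0$ [E], and let $\Theta\subset J$ be its determinantal theta locus.

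**Proposition 9.** *At every semistable $F\in\Theta$, the subscheme $\Theta$ is a Cartier divisor, and*
$$h^0(F)\operatorname{mult}_FJ\le\operatorname{mult}_F\Theta\le\mu(F)\operatorname{mult}_FJ.$$

*Proof.* Let $B=\widehat{\mathcal O}_{J,F}$, with theta equation $\theta$, and use the variables $e=(e_{v,i})$ of Section 2. The map
$$(F',D)\mapsto(F'(NP-D),D)$$
induces an automorphism of $B[[e]]$. It sends $\theta$ to a series $\theta'$ whose reduction modulo $\mathfrak m_B$ is $\tau$, up to a unit.

By Theorem A, after a linear change of the variables $e$, the series $\tau$ has order $\mu(F)$ along the first coordinate axis. By Weierstrass preparation, $\theta'$ is a nonzerodivisor, and $B[[e]]/\theta'$ is free of rank $\mu(F)$ over the power series ring over $B$ in the remaining variables. This gives the upper bound.

The lower bound follows from $\theta\in\mathfrak m_B^{h^0(F)}$ [Mat, Theorem 14.9]. $\square$

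For integral $X$ the two bounds coincide. This gives (1) with no hypothesis on the singularities, and so includes the multiplicity formulas of [CK] and [L] for $\Theta$.

## 7. Examples

**Example 1: multiplicity much larger than $h^0$.** Let $a\ge2$ and $n\ge1$. Join two smooth rational curves $A$ and $B$ by one node, and also by $a$ disjoint chains of $n$ elliptic curves. The result is a stable curve of genus $g=a(n+1)$. On each elliptic component, let $p$ be the node on the side of $A$ and $q$ the node on the side of $B$.

Let $L$ have degree $0$ on $A$ and degree $a-1$ on $B$, and restrict to $\mathcal O(p)$ on each elliptic component. Orient the chains from $A$ to $B$ and the remaining edge from $B$ to $A$. This orientation is strongly connected, and the degree of $L$ on each component is its genus minus one plus its indegree. Hence $L$ is stable [A, C], and $\bar J$ is smooth at $L$.

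A section of $L$ is determined by its restriction to $B$, which can be any section vanishing at $A\cap B$. So $h^0(L)=a-1$.

For a lower bound on $\mu(L)$, start with $Y_1=B$, add the elliptic curves in $n$ layers moving away from $B$, and finally add $A$. The successive quotients are $\mathcal O_B(-2)$, then $n$ sums of $a$ trivial bundles on elliptic curves, and finally $\mathcal O_A$. The sum in (2) is
$$-1+n(a-1)+1=n(a-1).$$

For an upper bound, change $\mathcal O(p)$ to $\mathcal O(q)$ on every component of $a-1$ of the chains. This can be done by a twist $D-E$ in the smooth locus with $\deg D=n(a-1)$. A section of the twisted bundle vanishes on $A$, because of the unchanged chain. It then has $a$ zeros on $B$, so it vanishes on $B$. It now vanishes at both nodes of every elliptic component, so it is zero. By Theorem A,
$$\operatorname{mult}_L\Theta=n(a-1)=n\,h^0(L).$$

With $a=2$, the multiplicity is arbitrarily large although $h^0(L)=1$. With $n=a-1$, it equals $(\sqrt g-1)^2$. For $a\ge4$ this exceeds the bound $(g+1)/2$ that Clifford's theorem gives for smooth curves.

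**Example 2: multiplicity much smaller than $h^0$.** Let $X$ be a cycle of $n\ge2$ elliptic curves $C_i$, and let $I=\bigoplus\mathcal O_{C_i}$. Then $h^0(I)=n$ and $H=\mathbb Zc$. There are two chambers, each with one compact facet of volume $1$. The bundles $L(\pm c)$ have degree zero and are nontrivial on every $C_i$, so $\mu(L(\pm c))=0$. Theorem B gives
$$\operatorname{mult}_{[I]}\Theta=2\min(n,1)=2,$$
whereas (1) would give $2n$.
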